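\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\title{Non-expansive mappings with Lipschitz constant one at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
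\textbf{Abstract.}
Let $C$ be a bounded, closed and convex subset of a Hilbert space. We prove that, apart from a $\sigma$-porous set of exceptions, every non-expansive self-mapping of $C$ has pointwise Lipschitz constant one at \emph{every} point of $C$. This was previously known at typical points. The statement fails in $\ell_p$ for each $p\neq2$. For an arbitrary norm and a set $C$ of finite dimension $d$, it holds away from the corners of $C$, hence outside a set of dimension $d-2$. This bound is attained for every $d\geq4$, whereas for $d\leq3$ the typical mapping has no exceptional point.
\end{abstract}

\section{Introduction}

Strict contractions are dense among the non-expansive self-mappings of a bounded, closed and convex subset $C$ of a Banach space, yet there are very few of them. De Blasi and Myjak~\cite{DM} showed that they form a $\sigma$-porous set in the Hilbert space case, and Bargetz and Dymond~\cite{BD} extended this to all Banach spaces. For separable spaces, \cite[Theorem~2.2]{BD} says more: for all $f$ outside a $\sigma$-porous set, the set $R(f)$ of points at which $f$ has pointwise Lipschitz constant one is residual in $C$. Dymond~\cite{D} removed the separability assumption. At the price of a larger exceptional set of mappings, he also showed that $C\setminus R(f)$ satisfies porosity conditions slightly weaker than $\sigma$-upper porosity, and he asked whether it is typically $\sigma$-upper porous. Versions for geodesic spaces and for unbounded domains appear in~\cite{BDR,BRT}.

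The strongest conclusion of this kind would be $R(f)=C$. We prove it, with a $\sigma$-porous exceptional set of mappings, for every $C$ in every Hilbert space. We also show that no other infinite-dimensional $L_p$ space has this property. For finite-dimensional $C$ and arbitrary norms we determine the largest dimension that $C\setminus R(f)$ can have for the typical $f$. In particular, Dymond's question has a positive answer in Hilbert spaces and in finite dimensions.

Two finite-dimensional results in the sense of Baire category are related to ours. Kirchheim, Spadaro and Sz\'ekelyhidi~\cite{KSS} show that the typical non-expansive mapping of an $n$-dimensional Riemannian manifold into Euclidean $n$-space preserves the lengths of rectifiable curves. This gives pointwise Lipschitz constant one almost everywhere on each such curve. For arbitrary norms, a theorem of Dymond and Maleva~\cite[Theorem~1.2]{DyM} gives it at all points of a prescribed $F_\sigma$ purely unrectifiable subset of the interior of the domain. Like~\cite{KSS}, we use tools from convex integration, namely laminates and Nash's twist~\cite{Nash}. The main step in infinite dimensions is a perturbation which stretches at all points simultaneously and requires no smoothness of the mapping being perturbed.

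We use porosity in the sense of~\cite{BD}, also known as lower porosity. Write $B(x,r)$ for open balls. A subset $P$ of a metric space is \emph{porous} if for each $x\in P$ there is $\alpha>0$ such that, for all small $\eps>0$, some ball $B(y,\alpha\eps)$ with centre within distance $\eps$ of $x$ misses $P$. Countable unions of porous sets are \emph{$\sigma$-porous}; such sets are meagre.

\section{Construction}

Throughout, $X$ is a real Banach space and $C\subseteq X$ is bounded, closed and convex, with at least two points. We write $\M$ for the space of mappings $f\colon C\to C$ with $\lip(f)\leq1$, with the metric $\|f-g\|_\infty$, and put
\[
\lip(f,x)=\limsup_{C\ni y\to x}\frac{\|f(y)-f(x)\|}{\|y-x\|},\qquad R(f)=\{x\in C\colon \lip(f,x)=1\}.
\]
If $C$ has finite dimension $d$, its interior, boundary and supporting hyperplanes are taken in its affine hull. We denote by $\Sigma(C)$ the set of \emph{corners} of $C$, that is, of boundary points with more than one supporting hyperplane. It is empty if $d=1$, and otherwise its Hausdorff measure $\mathcal H^{d-2}$ is $\sigma$-finite~\cite{AK}. Our results are the following.

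\begin{theorem}\label{thm:hilbert}
If $X$ is a Hilbert space, then $\{f\in\M\colon R(f)\neq C\}$ is a $\sigma$-porous subset of $\M$.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $X$ be arbitrary and $\dim C=d<\infty$. Then $C\setminus R(f)\subseteq\Sigma(C)$ for all $f$ outside a $\sigma$-porous subset of $\M$. Moreover, $\{f\in\M\colon R(f)\neq C\}$ is $\sigma$-porous if $d\leq2$ and meagre if $d=3$.
\end{theorem}

\begin{theorem}\label{thm:examples}
\begin{enumerate}[(a)]
\item For every $d\geq4$ there are a norm on $\R^d$ and a $d$-dimensional polytope $C$ such that $\mathcal H^{d-2}(C\setminus R(f))>0$ for all $f$ in a dense open subset of $\M$.
\item Let $1\leq p\leq\infty$, $p\neq2$, and suppose that $X$ contains $(1+\eps)$-isomorphic copies of $\ell_p^n$ for all $n$ and $\eps>0$. Then $X$ contains a six-dimensional polytope $C$ such that $\mathcal H^{2}(C\setminus R(f))>0$ for all $f$ in a dense open subset of $\M$.
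\end{enumerate}
\end{theorem}

By the Maurey--Pisier theorem~\cite{MP}, part (b) applies to every Banach space which fails to have type $p$ for some $p<2$ or cotype $q$ for some $q>2$. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}.

For the first two theorems, fix $s\in(0,1)$ and $r>0$, and define the \emph{excess}
\[
\ex(f,x)=\sup\{\|f(y)-f(x)\|-s\|y-x\|\colon y\in C\cap B(x,r)\}\geq0.
\]
It is lower semicontinuous in $(f,x)$, and
\begin{equation}\label{eq:ex}
|\ex(f,x)-\ex(g,x)|\leq2\|f-g\|_\infty.
\end{equation}
For $K\subseteq C$ let $\N(K)=\{f\in\M\colon\ex(f,x)=0\text{ for some }x\in K\}$. We call $K$ \emph{stretchable} if there are $c,M>0$ such that for each $f\in\M$ and all small $\eps>0$ some $g\in\M$ satisfies
\[
\|g-f\|_\infty\leq M\eps\qquad\text{and}\qquad\ex(g,x)\geq c\eps\quad\text{for all }x\in K.
\]
By \eqref{eq:ex}, the ball $B(g,c\eps/2)$ then misses $\N(K)$. Hence $\N(K)$ is porous whenever $K$ is stretchable, and our main task is the next lemma.

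\begin{lemma}\label{lem:key}
If $X$ is a Hilbert space, then $C$ is a countable union of stretchable sets. If $X$ is arbitrary and $\dim C<\infty$, the same is true of $C\setminus\Sigma(C)$.
\end{lemma}

In its proof, constants never depend on $f$ or $\eps$, and we translate $C$ whenever this is convenient. Perturbations will be localised as follows.

\begin{lemma}\label{lem:glue}
Let $f\in\M$, $A\subseteq C$, $a>0$, $L<1$ and $U=\{x\in C\colon\dist(x,A)<a\}$. Suppose that $f|_U$ and $G\colon U\to C$ are locally $L$-Lipschitz and that $\|G-f\|\leq m\leq(1-L)a/4$ on $U$. Then there is $g\in\M$ with $\|g-f\|_\infty\leq m$ and $g(x)=G(x)$ whenever $\dist(x,A)\leq a/2$.
\end{lemma}
\begin{proof}
Take a $4/a$-Lipschitz function $\chi\colon C\to[0,1]$ which is $1$ where $\dist(\cdot,A)\leq a/2$ and $0$ where $\dist(\cdot,A)\geq3a/4$, and let $g=(1-\chi)f+\chi G$. The identity
\begin{equation}\label{eq:product}
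\begin{split}
g(x)-g(y)={}&(1-\chi(x))(f(x)-f(y))+\chi(x)(G(x)-G(y))\\
&+(\chi(x)-\chi(y))(G(y)-f(y))
\end{split}
\end{equation}
shows that $g$ is locally non-expansive. As $C$ is convex, $g\in\M$.
\end{proof}

Rescaling $f$ within distance $\eps$ lowers its Lipschitz constant only by $O(\eps)$, which is too little for our purposes. In a Hilbert space we can lower it by a \emph{fixed} amount near all points of small excess. We use Kirszbraun's theorem~\cite[Chapter~1]{BL} followed by the nearest point projection onto $C$: a Lipschitz mapping from a subset of $X$ to $C$ extends to a mapping $X\to C$ with the same Lipschitz constant.

\begin{lemma}\label{lem:slack}
Let $X$ be a Hilbert space and let $K\subseteq C$ be a union of sets $K_i$ of diameter less than $r$ whose mutual distances are at least some $\sigma>0$. There is $L<1$ with the following property. For each $f\in\M$ and all small $\eps>0$ there is a non-expansive $f_1\colon X\to C$ such that $\|f_1-f\|\leq\eps/8$ on $C$, and $f_1$ is $L$-Lipschitz on $B(x,2\eps)$ for every $x$ in
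\[
A=\{x\in K\colon\ex(f,x)\leq\eps\}.
\]
\end{lemma}
\begin{proof}
Assume $0\in C$ and $\sigma\leq r$. Extend $f$ to $X$ by precomposing with the nearest point projection onto $C$. Then
\begin{equation}\label{eq:bad}
\|f(y)-f(x)\|\leq s\|y-x\|+\eps\qquad(x\in A,\ y\in B(x,r)).
\end{equation}
Put $a=2\eps/(1-s)$ and $N=1+7/(1-s)$, with $\eps$ so small that $a\leq\sigma/4$. For each non-empty $A_i=A\cap K_i$, let $\Gamma_i$ be a maximal $a$-separated subset of $A_i$ and $U_i$ the open $a$-neighbourhood of $A_i$ in $X$. By \eqref{eq:bad}, $f|_{\Gamma_i}$ is $\frac{1+s}{2}$-Lipschitz. Extend it to $F_i\colon X\to C$ with the same constant. Each point of $U_i$ is within $2a$ of $\Gamma_i$, so $\|F_i-f\|\leq4a$ on $U_i$.

Define $F=F_i$ on $U_i$ and $F=f$ on $O=\{y\colon\dist(y,A)\geq Na\}$. Distinct sets $U_i$ are at least $\sigma/2$ apart. Suppose that $x\in U_i$, $y\in O$ and $\|x-y\|<\sigma/2$. Applying \eqref{eq:bad} at a point of $A_i$ within $a$ of $x$, we get $\|f(y)-f(x)\|\leq s\|y-x\|+3a$. Since $\|y-x\|\geq(N-1)a$, it follows that
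\[
\|F(y)-F(x)\|\leq s\|y-x\|+7a\leq\|y-x\|.
\]
For pairs at distance at least $\sigma/2$ we use $\|F(y)-F(x)\|\leq\|y-x\|+8a$. Thus $\lip(F)\leq\Lambda:=1+16a/\sigma\leq5$, and we extend $F$ to a $\Lambda$-Lipschitz mapping $X\to C$.

Every point outside $O$ is within $(N+1)a$ of $\bigcup_i\Gamma_i$, where $F=f$. Hence
\[
\|F/\Lambda-f\|\leq6(N+1)a+16a\diam C/\sigma=M\eps
\]
on $X$, for a constant $M\geq1$. With $\eta=1/(8M)$, the mapping $f_1=(1-\eta)f+\eta F/\Lambda$ has the required properties for $L=1-\eta(1-s)/2$.
\end{proof}

The next two lemmata produce a finite-dimensional model for the perturbation. Here all spaces are Euclidean, direct sums are orthogonal, and $C_b^\infty$ is the class of smooth mappings which are bounded together with each of their derivatives. The first lemma is a form of Nash's twist~\cite{Nash}.

\begin{lemma}\label{lem:twist}
Let $\xi\in C_b^\infty(Z,Z)$ be a field of unit vectors and $\gamma>0$. There are a finite-dimensional space $\widetilde Z$ and $h,p\in C_b^\infty(Z,\widetilde Z)$ such that $\|p(z)\|=1$ and
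\[
\|Dh(z)u-\langle\xi(z),u\rangle p(z)\|\leq\gamma\|u\|\qquad(z,u\in Z).
\]
\end{lemma}
\begin{proof}
Choose smooth functions $\zeta_1,\dots,\zeta_m$ on the unit sphere with $\sum\zeta_j^2=1$, each $\zeta_j$ supported within $\gamma/2$ of a vector $w_j$. Let $\widetilde Z=\mathbb C^m$, regarded as a real space, and set
\[
h_j(z)=\omega^{-1}\zeta_j(\xi(z))e^{i\omega\langle w_j,z\rangle},\qquad p_j=i\omega h_j.
\]
Then $Dh_j(z)u-\langle\xi(z),u\rangle p_j(z)=\langle w_j-\xi(z),u\rangle p_j(z)+O(\|u\|/\omega)$ uniformly in $z$. Take $\omega$ large.
\end{proof}

\begin{lemma}\label{lem:model}
For each $\tau\in(0,1)$ there are finite-dimensional spaces $Z',Z''$ and mappings $V\in C_b^\infty(\R\oplus Z',Z')$ and $W\in C_b^\infty(\R\oplus Z'\oplus Z'',Z'')$ such that
\[
(t,x,y)\mapsto\bigl(x+V(t,x),\;y+W(t,x,y)\bigr)
\]
is $(1+\tau)$-Lipschitz and, at every point, $\|\partial_t(V,W)\|\geq1-\tau$ and $\|D_xW\|\geq1-\tau$.
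\end{lemma}
\begin{proof}
Choose $a\in(0,1)$ with $1/a<1+\tau$ and $N$ with $a^{2N}<\tau$. Put $b=\sqrt{1-a^2}$ and let $\gamma>0$ be small. Start with $Z_0=\R$ and $\xi_0=1$. For $k=1,\dots,2N$, apply Lemma~\ref{lem:twist} to the field $\xi_{k-1}$ on $Z_0\oplus\dots\oplus Z_{k-1}$ to obtain $Z_k,h_k,p_k$, and let
\[
\xi_k=(a\xi_{k-1},-bp_k).
\]
This is a $C_b^\infty$ field of unit vectors on $Z_0\oplus\dots\oplus Z_k$. Set $Z'=Z_1\oplus\dots\oplus Z_N$, $Z''=Z_{N+1}\oplus\dots\oplus Z_{2N}$, and
\[
V=\tfrac ba(h_1,\dots,h_N),\qquad W=\tfrac ba(h_{N+1},\dots,h_{2N}).
\]

At any given point, the derivative of the mapping in the statement is within $\sqrt{2N}\gamma/a$ of $T/a$, where for $u=(u_0,\dots,u_{2N})$
\[
(Tu)_k=au_k+bt_{k-1}p_k\quad(1\leq k\leq2N),\qquad t_k=\langle\xi_k,(u_0,\dots,u_k)\rangle.
\]
We have $t_0=u_0$ and $t_k=at_{k-1}-b\langle p_k,u_k\rangle$, so
\begin{equation}\label{eq:rotation}
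\|(Tu)_k\|^2+t_k^2=t_{k-1}^2+a^2\|u_k\|^2+b^2\langle p_k,u_k\rangle^2.
\end{equation}
Summing over $k$ gives $\|T\|\leq1$. If $u_k=0$ for all $k>m$, then \eqref{eq:rotation} gives
\[
\sum_{k>m}\|(Tu)_k\|^2=t_m^2-t_{2N}^2=\bigl(1-a^{2(2N-m)}\bigr)t_m^2.
\]
For $m=0$ and $u=(1,0,\dots,0)$ we get $\|Tu\|^2=1-a^{4N}$. Next take $m=N$ and let $u$ be the normalised $Z'$-component of $\xi_N$. The $Z_0$-component of $\xi_N$ is $a^N$, so $t_N^2=1-a^{2N}$. Therefore the $Z''$-component of $Tu$ has norm $1-a^{2N}$. All three estimates follow when $\gamma$ is small enough.
\end{proof}

The idea is now to feed the output $x+V$ through the given mapping and back into the variable $y$, in the manner of the Redheffer product of linear contractions. A direction stretched by $W$ is almost annihilated by $x+V$, so the given mapping cannot spoil the stretching. The variable $t$ is reserved for points at which such a direction may lead out of $C$.

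\begin{lemma}\label{lem:infinite}
Let $X$ and $K$ be as in Lemma~\ref{lem:slack} and let $\dim C=\infty$. Then $K$ is stretchable.
\end{lemma}
\begin{proof}
Take $L$ from Lemma~\ref{lem:slack}, increased if necessary so that $L>s$. Choose $\tau\in(0,1)$ with
\[
L':=(1+\tau)^3L<1,\qquad c_0:=(1-8\sqrt\tau)L-\tau-(1+\tau)s>0,
\]
and let $V,W$ be given by Lemma~\ref{lem:model}. Let $M$ bound $\|(V,W)\|$, and choose $\beta\in(0,1)$ such that $D(V,W)$ varies by at most $\tau$ over distances at most $\beta$. The set $C$ contains simplices of every dimension. After a translation we may therefore identify $Z=Z'\oplus Z''$ isometrically with a subspace of $X$ in such a way that $C$ contains the closed ball of $Z$ with centre $0$ and some radius $\rho>0$. Write $x',x''$ for the orthogonal projections of $x\in X$ onto $Z',Z''$.

Fix $f\in\M$ and a small $\eps<r$, and take $f_1$ and $A$ from Lemma~\ref{lem:slack}. Choose successively $\delta\geq\lambda\geq\mu$, each a positive constant multiple of $\eps$, such that
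\begin{gather*}
2\delta\diam C+M\lambda+3M\mu\leq(1-L')\eps/8,\qquad M(\lambda+\mu)\leq\rho\delta,\\
\lambda\leq\min\{\tau\rho\delta,\eps/4\},\qquad12M\mu\leq c_0\beta\lambda.
\end{gather*}
For $t\in\R$ and $x,y\in X$ put
\begin{gather*}
\Theta(t,y)=y+\lambda V(t/\lambda,y'/\lambda)+\lambda W(t/\lambda,y'/\lambda,y''/\lambda),\\
\Phi(x)=x+\mu V(0,x'/\mu),\qquad\Psi(x,y)=y+\mu W(0,x'/\mu,y''/\mu).
\end{gather*}
By Lemma~\ref{lem:model}, both $\Theta\colon\R\oplus X\to X$ and $(\Phi,\Psi)\colon X\oplus X\to X\oplus X$ are $(1+\tau)$-Lipschitz. Let $P$ be the nearest point projection onto $(1-\delta)C\subseteq C$, and put $t(x)=\|x-Px\|$ and $L_1=(1+\tau)L$. Define on $X$
\[
G_1(x)=\Theta\bigl(Lt(x),(1-\delta)f_1(Px)\bigr),\qquad Y(x)=\frac{G_1(\Phi(x))}{L_1},\qquad G(x)=L_1\Psi(x,Y(x)).
\]

\emph{Lipschitz estimates.} Let $\Delta$ denote increments between two points. Since $P$ is firmly non-expansive, $\|\Delta P\|^2+|\Delta t|^2\leq\|\Delta x\|^2$. Hence $G_1$ is $2$-Lipschitz on $X$. Let $x_0\in A$. As $t\leq\delta\diam C$ on $C$, the projection $P$ maps $B(x_0,3\eps/2)$ into $B(x_0,2\eps)$, so $G_1$ is $L_1$-Lipschitz on $B(x_0,3\eps/2)$. This ball contains $\Phi(B(x_0,\eps))$. On $B(x_0,\eps)$ we therefore have
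\begin{equation}\label{eq:feedback}
\|\Delta Y\|\leq\|\Delta\Phi\|\leq(1+\tau)\|\Delta x\|,
\end{equation}
and consequently
\[
L_1^{-2}\|\Delta G\|^2\leq(1+\tau)^2\bigl(\|\Delta x\|^2+\|\Delta Y\|^2\bigr)-\|\Delta\Phi\|^2\leq(1+\tau)^4\|\Delta x\|^2.
\]
Thus $G$ is $L'$-Lipschitz on $B(x_0,\eps)$.

\emph{The mapping $g$.} Each value of $G$ is the sum of a point of $(1-\delta)C$ and a vector of $Z$ of norm at most $M(\lambda+\mu)\leq\rho\delta$, so it lies in $C$. On $C$ we have $\|G-G_1\|\leq3M\mu$ and $\|G_1-f_1\|\leq2\delta\diam C+M\lambda$. Lemma~\ref{lem:glue} provides $g\in\M$ with $\|g-f\|_\infty\leq\eps/4$ which agrees with $G$ within distance $\eps/2$ of $A$. By \eqref{eq:ex}, $\ex(g,x)\geq\eps/2$ for $x\in K\setminus A$. It remains to consider $x\in A$.

\emph{Case 1: $t(x)\geq\tau\rho\delta$.} Let $y$ be the point of the segment $[x,Px]\subseteq C$ at distance $\beta\lambda$ from $x$. Then $Py=Px$ and $t(y)=t(x)-\beta\lambda$. Since $\|\partial_t\Theta\|\geq1-\tau$, the choice of $\beta$ gives $\|G_1(y)-G_1(x)\|\geq(1-2\tau)L\beta\lambda$. Hence
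\[
\ex(g,x)\geq c_0\beta\lambda-6M\mu\geq c_0\beta\lambda/2.
\]

\emph{Case 2: $t(x)<\tau\rho\delta$.} Choose a unit vector $u\in Z'$ with $\|D_1\Psi(x,Y(x))u\|\geq1-\tau$, where $D_1$ is the derivative in the first variable. The Lipschitz bound for $(\Phi,\Psi)$ forces
\[
\|D\Phi(x)u\|^2\leq(1+\tau)^2-(1-\tau)^2=4\tau.
\]
Put $h=\beta\mu$ and $x_1=x+hu$. By the choice of $\beta$ and \eqref{eq:feedback},
\begin{gather*}
\|\Psi(x_1,Y(x))-\Psi(x,Y(x))\|\geq(1-2\tau)h,\\
\|Y(x_1)-Y(x)\|\leq\|\Phi(x_1)-\Phi(x)\|\leq3\sqrt\tau\,h.
\end{gather*}
As $\Psi$ is $2$-Lipschitz, $\|G(x_1)-G(x)\|\geq(1-8\sqrt\tau)Lh$. The point $x_1$ need not lie in $C$. However, $q=Px+\rho\delta u\in(1-\delta)C+\delta C=C$. So $y=x+\frac h{\rho\delta}(q-x)$ belongs to $C$, and $\|y-x_1\|=ht(x)/(\rho\delta)\leq\tau h$. Testing the excess with $y$ gives $\ex(g,x)\geq c_0h$.

In each case the lower bound is a positive constant multiple of $\eps$.
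\end{proof}

A finite-dimensional set may be too small to contain this model, but smoothing is available instead. In the next three lemmata $\dim X<\infty$, the norm is arbitrary and $0\in\inter C$. Put $\theta=(1-s)/2$. We call $K\subseteq C$ \emph{regular} if one of the following holds:
\begin{enumerate}[(a)]
\item there are $\rho>0$ and a finite set $S$ of unit vectors such that $K+\rho S\subseteq\inter C$ and every unit vector is within $\theta$ of $S\cup(-S)$;
\item the norm is Euclidean and $\diam K<r$.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
For a regular set $K$ there are $c,M>0$ and $L<1$, with $(1-\theta)L>s$, such that the following holds. For each $f\in\M$ and all small $\eps>0$ there is a smooth non-expansive $f_1\colon C\to(1-c\eps)C$ with $\|f_1-f\|_\infty\leq M\eps$, $\lip(Df_1)\leq M/\eps$, and
\[
\|Df_1\|\leq L\text{ on }C\cap B(x,c\eps)\quad\text{whenever }x\in K\text{ and }\ex(f_1,x)<c\eps.
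\]
\end{lemma}
\begin{proof}
Fix a smooth probability density $\varphi$ with compact support in $\inter C$, and let
\[
f^\delta(x)=(1-\delta)\int f((1-\delta)x+\delta z)\varphi(z)\,dz.
\]
This is a non-expansive mapping $C\to(1-\delta)C$ which is smooth on a neighbourhood of $C$. It satisfies $\|f^\delta-f\|_\infty\leq2\delta\diam C$ and $\lip(Df^\delta)=O(1/\delta)$, uniformly in $f$.

In case (a) let $f_1=f^\eps$ and $s/(1-\theta)<L_0<L<1$. If $x\in K$ and $\|Df_1(x)\|\geq L_0$, then $\|Df_1(x)z\|\geq(1-\theta)L_0>s$ for some $z\in S$. Taylor's formula at $x+\kappa\eps z$, with a small constant $\kappa$, gives $\ex(f_1,x)\geq c\eps$ for a small constant $c$. If $\|Df_1(x)\|<L_0$, then $\|Df_1\|\leq L$ on $C\cap B(x,c\eps)$, provided that $cM\leq L-L_0$.

In case (b) let $F$ be the mapping given by Lemma~\ref{lem:slack} and $f_1=F^\delta$ with $\delta=\eps/(16\diam C)$. Then $\|f_1-f\|_\infty\leq\eps/4$. If $x\in K$ and $\ex(f_1,x)<\eps/2$, then $\ex(f,x)<\eps$. So $F$ is $L$-Lipschitz on $B(x,2\eps)$, and $f_1$ is $L$-Lipschitz on $C\cap B(x,\eps)$. Finally, increase $L$ if necessary.
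\end{proof}

Fix a regular set $K$ and the corresponding $L$. Put $s_1=(1-\theta)L$ and $L'=(1+L)/2$, and choose $\tau>0$ with $7\tau<s_1-s$ and $3\tau<1-L'$. Let $\A$ be the set of operators on $X$ of norm at most $L$.

A \emph{profile} for $K'\subseteq K$ consists of a norm one functional $e^*$, a function $\ell\colon X\to\R$ with $\lip(\ell-e^*)\leq\tau$, and a bounded Lipschitz mapping $\gamma\colon\A\times\R\to X$, such that the mappings
\[
m_{T,t}(z)=Tz+\gamma(T,t+e^*(z))-\gamma(T,t)\qquad(T\in\A,\ t\in\R)
\]
have the following properties.
\begin{enumerate}[(P1)]
\item Each $m_{T,t}$ is $L'$-Lipschitz.
\item There is $b\in(0,1)$ such that for all $x\in K'$, $T\in\A$ and $\delta>0$, some $z$ with $b\leq\|z\|\leq1/b$ satisfies $x+bz\in C$ and $\|m_{T,\ell(x)/\delta}(z)\|\geq(s_1-4\tau)\|z\|$.
\end{enumerate}

\begin{lemma}\label{lem:profile}
A set $K'\subseteq K$ which has a profile is stretchable.
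\end{lemma}
\begin{proof}
Take $f_1$ from Lemma~\ref{lem:smooth}. Let $A=\{x\in K'\colon\ex(f_1,x)<c\eps\}$ and let $U$ be the open $c\eps$-neighbourhood of $A$ in $C$. For $\delta=\kappa\eps$, where $\kappa$ is a small constant, define on $U$
\[
G(x)=f_1(x)+\delta\gamma(Df_1(x),\ell(x)/\delta).
\]
Its values lie in $C$, because those of $f_1$ lie in $(1-c\eps)C$. By (P1), $\gamma$ is $2$-Lipschitz in its second variable. Let $x,y\in U$ with $\|y-x\|\leq\delta/b$, and put $T=Df_1(x)$ and $t=\ell(x)/\delta$. Then, for small $\kappa$,
\[
\Bigl\|G(y)-G(x)-\delta m_{T,t}\Bigl(\frac{y-x}\delta\Bigr)\Bigr\|\leq\Bigl(\frac{M\kappa}b+M\kappa\lip(\gamma)+2\tau\Bigr)\|y-x\|\leq3\tau\|y-x\|.
\]
In particular $G$ is locally $(L'+3\tau)$-Lipschitz. For small $\kappa$, Lemma~\ref{lem:glue} gives $g\in\M$ with $\|g-f_1\|_\infty\leq c\eps/4$ which equals $G$ within distance $c\eps/2$ of $A$. On $K'\setminus A$ we have $\ex(g,\cdot)\geq c\eps/2$. For $x\in A$, take $y=x+\delta z$ with $z$ from (P2). The last estimate yields $\ex(g,x)\geq(s_1-7\tau-s)b\delta$.
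\end{proof}

\begin{lemma}\label{lem:existence}
The set $K$ is a countable union of sets which have a profile.
\end{lemma}
\begin{proof}
We write $v\otimes e^*$ for the operator $z\mapsto e^*(z)v$.

\emph{Interior points.} For $K'=\{x\in K\colon\dist(x,\partial C)\geq1/n\}$ we use a laminate. Fix any $v$ and $e^*$ of norm one and let $\ell=e^*$. For $T\in\A$, the convex function $t\mapsto\|T\pm t\,v\otimes e^*\|$ equals $L'$ at a unique $t_\pm(T)>0$. This number lies in $[L'-L,2]$, and to its right the function has slope at least $(L'-L)/2$. Hence $t_\pm$ is Lipschitz on $\A$. Let $\gamma(T,\cdot)$ be $1$-periodic with
\[
\gamma(T,t)=\min\{t_+(T)t,\;t_-(T)(1-t)\}\,v\qquad(0\leq t\leq1).
\]
Then $m_{T,t}$ is affine on parallel slabs, with linear parts of norm $L'$, which gives (P1). The intervals on which $\gamma(T,\cdot)$ is affine have length at least $2h$, where $h=(L'-L)/8$. So $m_{T,t}$ agrees with an operator of norm $L'$ on $\{0\leq e^*\leq h\}$ or on $\{-h\leq e^*\leq0\}$. This operator attains its norm at a pair $\pm z$ with $\|z\|=h$, and one of the two lies in that slab. This proves (P2).

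\emph{Boundary points.} We claim that for $x\in K\cap\partial C$ one can choose, from countably many possibilities, a norm one functional $e^*$, a finite set $S$ of unit vectors and $n\in\mathbb N$ such that
\begin{enumerate}[(i)]
\item $x+S/n\subseteq C$, and $e^*>0$ on $S$;
\item $e^*(y-x)\geq-\tau\|y-x\|$ for all $y\in C$;
\item for each $T\in\A$ there are $v\in X$ and $z\in S$ with $\|T+v\otimes e^*\|<L'$ and $\|(T+v\otimes e^*)z\|>s_1$.
\end{enumerate}
Fix $L''\in(L,L')$. In case (a) use the given $S$. A norm one functional attaining its minimum over $C$ at $x$ is positive on $S$. Any sufficiently close $e^*$ from a fixed countable dense subset of the dual sphere then satisfies (i) and (ii). For (iii), take any $v$ with $\|T+v\otimes e^*\|=L''$.

In case (b), some inner normal at $x$ points into $\inter C$. Indeed, let $Q$ be the tangent cone of $C$ at $x$ and $Q^*=\{w\colon\langle w,\cdot\rangle\geq0\text{ on }Q\}$. If $Q^*$ missed $\inter Q$, separation would give $w\neq0$ with $\langle w,\cdot\rangle\geq0$ on $Q$ and $\langle w,\cdot\rangle\leq0$ on $Q^*$. Then $w\in Q^*$ and $\|w\|^2\leq0$, which is absurd. Choose a unit vector $e$, from a fixed countable dense set, close to such a unit normal. Then $S=\{e\}$ and $e^*=\langle e,\cdot\rangle$ satisfy (i) and (ii). For (iii), take $v=L''\nu-Te$, where $\nu$ is a unit vector orthogonal to $T(e^\perp)$. The claim follows.

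Let $K'$ be the set of points with a given choice of $(e^*,S,n)$. By (ii), $e^*|_{K'}$ is $\tau$-Lipschitz. Subtracting from $e^*$ a $\tau$-Lipschitz extension of this restriction, we obtain $\ell$ with $\lip(\ell-e^*)\leq\tau$ and $\ell=0$ on $K'$.

The inequalities in (iii) are open conditions on $T$, and $\A$ is compact. So there are finitely many pairs $(v_i,z_i)$, with $\|v_i\|\leq2$, and Lipschitz functions $\chi_i\colon\A\to[0,1]$ such that $\max_i\chi_i=1$ and $(v_i,z_i)$ satisfies (iii) whenever $\chi_i(T)>0$. We give each pair its own scale. Let $\varphi_i(t)$ be the length of $[\tau^{i+1},\tau^i]\cap(-\infty,t]$ and put
\[
\gamma(T,t)=\sum_i\chi_i(T)\varphi_i(t)v_i.
\]
The linear parts of $m_{T,t}$ are $T$ and the operators $T+\chi_i(T)v_i\otimes e^*$, so (P1) holds by convexity of the norm. Given $T$, choose $i$ with $\chi_i(T)=1$ and let $z=\tau^iz_i/e^*(z_i)$. Then
\[
\|m_{T,0}(z)-(T+v_i\otimes e^*)z\|\leq4\tau^{i+1}\leq4\tau\|z\|.
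\]
As only finitely many vectors $z$ occur, (P2) follows from (i) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $X$ be a Hilbert space and $\dim C=\infty$. We use the decomposition from Stone's proof of the paracompactness of metric spaces. Well-order $C$, let $p(x)$ be the first point of $C\cap B(x,r/3)$, and put
\[
K_{n,p}=\{x\in C\colon p(x)=p,\ \|x-p\|\leq r/3-1/n\}.
\]
These sets cover $C$ and have diameter less than $r$. If $p$ precedes $p'$, the points of $K_{n,p'}$ are at least $r/3$ from $p$, and so at least $1/n$ from $K_{n,p}$. By Lemma~\ref{lem:infinite}, $\bigcup_pK_{n,p}$ is stretchable for every $n$.

If $\dim C<\infty$, we may assume that $C$ spans $X$ and $0\in\inter C$. For a Euclidean norm, $C$ is a finite union of regular sets of type (b). For any norm, the directions pointing from $x\in C\setminus\Sigma(C)$ into $\inter C$ include an open hemisphere. Choosing $S$ inside a fixed countable dense subset of the sphere and $\rho$ rational, we write $C\setminus\Sigma(C)$ as a countable union of regular sets of type (a). Now apply Lemmata~\ref{lem:profile} and~\ref{lem:existence}.
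\end{proof}

Two more lemmata, valid in any Banach space, deal with the corners in dimension three. The first is the usual logarithmic cut-off.

\begin{lemma}\label{lem:log}
Let $f,G\colon C\to X$ be $L$-Lipschitz, where $L\leq1$, and let $\delta\in(0,1)$. Suppose that $\|G-f\|\leq\delta$ on a non-empty set $A\subseteq C$. There is $\chi\colon C\to[0,1]$, equal to $1$ where $\dist(\cdot,A)\leq\delta$ and to $0$ where $\dist(\cdot,A)\geq\sqrt\delta$, such that $g=(1-\chi)f+\chi G$ satisfies $\|g-f\|_\infty\leq3\sqrt\delta$ and $\lip(g)\leq L+6/\log(1/\delta)$.
\end{lemma}
\begin{proof}
For $t=\dist(x,A)\in[\delta,\sqrt\delta]$ put $\chi(x)=2\log(\sqrt\delta/t)/\log(1/\delta)$. At such points $\|G-f\|\leq3t$, while the derivative of $\chi$ with respect to $t$ has modulus $2/(t\log(1/\delta))$. Apply \eqref{eq:product} locally.
\end{proof}

\begin{lemma}\label{lem:curves}
Suppose that, for every $\tau>0$, the set $K\subseteq C$ is a finite union of compact sets $K_i$ with finite pairwise intersections, and that $|e_i^*(x-y)|\geq(1-\tau)\|x-y\|$ on $K_i$ for some norm one functionals $e_i^*$. Then $\N(K)$ is nowhere dense.
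\end{lemma}
\begin{proof}
As $K$ is compact and $\ex$ is lower semicontinuous, $\N(K)$ is closed. So it suffices to approximate a strict contraction $f$ by mappings outside $\N(K)$. Choose $\max\{s,\lip(f)\}<L<L'<1$ and $\tau$ with $(1-\tau)L'>L$.

Let $Q$ be the finite set of points which lie in two of the $K_i$ or form a one-point $K_i$. At each $x_0\in Q$ in turn, apply Lemma~\ref{lem:log} with $A=\{x_0\}$ and $G(x)=f(x_0)+\min\{L_0\|x-x_0\|,\rho\}v$. Here $s<L_0<L$, $\|v\|=1$, and $\rho>0$ is such that $f(x_0)+\rho v\in C$. After these arbitrarily small changes, $\lip(f)<L$ still holds and $\ex(f,\cdot)>0$ on $Q$. Hence $\ex(f,\cdot)$ has a positive lower bound on an open set $O\supseteq Q$. The compact sets $A_i=K_i\setminus O$ are pairwise disjoint; discard the empty ones.

The assignment $e_i^*(x)\mapsto f(x)$, $x\in K_i$, is $L'$-Lipschitz and extends to an $L'$-Lipschitz path $\R\to C$. Approximate this path within $\delta$ by a piecewise affine path $\gamma_i$ in $C$ of constant speed $L'$. To do so, on each interval of a fine partition go straight to the next value and spend the remaining time oscillating on a short segment of $C$. Put $G_i=\gamma_i\circ e_i^*$. Moving from $x\in A_i$ towards another point of $K_i$, we see that $\lip(G_i,x)\geq(1-\tau)L'>s$.

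For small $\delta$, Lemma~\ref{lem:log} lets us replace $f$ by $G_i$ near $A_i$, the modifications having disjoint supports. The result lies in $\M$, is as close to $f$ as we wish, and has positive excess on each $A_i$ and, by \eqref{eq:ex}, on $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
We have $\lip(f,x)<1$ if and only if $\ex(f,x)=0$ for some rational $s\in(0,1)$ and $r>0$. For each such pair, $\N(C)$ is $\sigma$-porous by Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The first assertion follows from Lemma~\ref{lem:key} in the same way. If $d\leq2$, then $\Sigma(C)$ is countable, and it is enough to know that $\N(\{x\})$ is porous for each $x\in C$. This is contained in \cite[Lemma~4.1]{D}, applied to a two-point set containing $x$.

Let $d=3$. Locally, $\partial C$ is the graph of a convex function $\varphi\colon\R^2\to\R$, and corners correspond to points of non-differentiability. By Zaj\'\i\v cek's theorem~\cite{Z}, these points lie on countably many graphs $x_2=\psi(x_1)$ or $x_1=\psi(x_2)$, where $\psi$ is a difference of convex functions. Differences of convex functions are stable under composition~\cite{H}. Thus $\Sigma(C)$ is covered by countably many curves which, in suitable coordinates, have the form $t\mapsto(t,\psi(t),\psi_1(t))$, $|t|\leq n$, with $\psi'$ and $\psi_1'$ of bounded variation. Such a curve splits into finitely many arcs on each of which its derivative oscillates as little as we please. Its intersection with $C$ therefore satisfies the hypothesis of Lemma~\ref{lem:curves}. Hence $\N(\Sigma(C))$ is meagre for all $s$ and $r$.
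\end{proof}

\section{Examples}\label{sec:examples}

The exceptional points in Theorem~\ref{thm:examples} lie on the edge of a thin wedge. The derivative along the edge will almost determine the behaviour of the mapping in the wedge, and the directions in which it has to stretch will lie outside the wedge.

\begin{lemma}\label{lem:wedge}
Let $Y$ be a finite-dimensional normed space and $T$ an operator on $Y$ of norm one. Let $b_1,\dots,b_n$ be linearly independent unit vectors, and let $y_1^*,\dots,y_n^*$ be norm one functionals spanning a two-dimensional space. Suppose that $y_j^*(Tb_j)=1$ and that, for some $c>0$,
\begin{equation}\label{eq:quadratic}
1-y_j^*(y)\geq c\|y-Tb_j\|^2\qquad(\|y\|\leq1,\ 1\leq j\leq n).
\end{equation}
Put $E=\{\sum_jy_j^*(y)b_j\colon y\in Y\}$, and let $F$ be a subspace with $E\subsetneq F\subseteq\spn\{b_j\}$ and $\|T|_F\|<1$. Then there is a polytope $C\subseteq Y$ with non-empty interior such that, for the given norm and for all sufficiently close norms, $\mathcal H^{\dim F-1}(C\setminus R(f))>0$ for all $f$ in a dense open subset of $\M$.
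\end{lemma}
\begin{proof}
Write $\sum_jb_j\otimes y_j^*=e_1\otimes u_1^*+e_2\otimes u_2^*$, where $e_1,e_2$ is a basis of $E$. For a linear mapping $A$ defined at least on $E$, put $\Lambda(A)=u_1^*(Ae_1)+u_2^*(Ae_2)$. For operators on $Y$ this equals $\sum_jy_j^*(Ab_j)$. Thus $\Lambda(T)=n$, and by \eqref{eq:quadratic} there is $c_1>0$ with
\begin{equation}\label{eq:growth}
n-\Lambda(A)\geq c_1\|Aw-Tw\|^2\qquad(\|A\|\leq1,\ w\in F,\ \|w\|=1).
\end{equation}
For $\eta\geq0$ and a unit vector $w\in Y$, let $\mathcal G(\eta,w)$ be the class of Lipschitz mappings $G\colon\R^2\times[0,\infty)\to Y$ with two properties. First, $G(\xi,0)=A_0(\xi_1e_1+\xi_2e_2)$ for a linear $A_0$ with $\Lambda(A_0)\geq n-\eta$. Secondly,
\begin{equation}\label{eq:inclusion}
(\partial_1G,\partial_2G,\partial_tG)\in\{(Ae_1,Ae_2,Aw)\colon A\colon Y\to Y,\ \|A\|\leq1+\eta\}\quad\text{a.e.}
\end{equation}
The set on the right is compact and convex and depends continuously on $(\eta,w)$. So both conditions pass to locally uniform limits, also when $\eta$ and $w$ converge.

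\emph{Step 1: if $w\in F$ and $G\in\mathcal G(0,w)$, then $G(0,1)=Tw$.} We adapt the classical length--area proof of Liouville theorems in the plane. Define a planar vector field $v$ by
\[
v_i(\xi,t)=u_i^*\bigl(G(\xi,0)+tTw-G(\xi,t)\bigr),\qquad i=1,2.
\]
Then $v(\xi,0)=0$. By \eqref{eq:growth} and \eqref{eq:inclusion}, for some $c_2>0$,
\[
\dv_\xi v\geq c_1\|\partial_tG-Tw\|^2\geq c_2|\partial_tv|^2\quad\text{a.e.}
\]
Let $I(\rho)=\int_0^1\int_{|\xi|<\rho}\dv_\xi v$. The divergence theorem and the Cauchy--Schwarz inequality give, for almost every $\rho$,
\[
I(\rho)\leq\int_0^1\!\!\int_{|\xi|=\rho}|v|\leq\int_0^1\!\!\int_{|\xi|=\rho}|\partial_tv|\leq\bigl(2\pi\rho\,I'(\rho)/c_2\bigr)^{1/2}.
\]
If $I(\rho_0)>0$, integration yields $1/I(\rho_0)\geq\frac{c_2}{2\pi}\log(\rho/\rho_0)$ for all $\rho>\rho_0$, which is impossible. Hence $I=0$, and $\partial_tG=Tw$ almost everywhere on $\R^2\times(0,1)$. This proves the assertion.

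Fix $s_0$ with $\|T|_F\|<s_0<1$. By Step~1 and the Arzel\`a--Ascoli theorem, there is $\eta>0$ such that
\begin{equation}\label{eq:stable}
\|G(0,1)\|\leq s_0\quad\text{whenever }\dist(w,F)\leq\eta\text{ and }G\in\mathcal G(\eta,w).
\end{equation}

\emph{Step 2: the polytope.} Choose a hyperplane $F_0$ of $F$ containing $E$, a vector $w_0\in F\setminus F_0$, and a complement $Y_0$ of $F_0$ in $Y$ containing $w_0$. Let $S$ be a simplex of full dimension in $Y_0$ with one vertex at $0$ and the others close to $w_0$. If they are close enough, every unit vector of the cone $\mathcal T=F_0+[0,\infty)S$ is within $\eta$ of $F$. Let $Q$ be a cube in $F_0$ centred at $0$, and put $C=Q+S$. Near each relatively interior point $x$ of $Q$, the set $C$ coincides with $x+\mathcal T$.

Let $f\colon C\to Y$ be $(1+\eta)$-Lipschitz. Suppose that $f|_Q$ is differentiable at such a point $x$ and that its derivative satisfies $\Lambda(D_Qf(x))\geq n-\eta$. We show that $\lip(f,x)\leq s_0$.

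Let $y_k\to x$ in $C\setminus\{x\}$ and $t_k=\|y_k-x\|$. Along a subsequence, $(y_k-x)/t_k\to w\in\mathcal T$, and $z\mapsto(f(x+t_kz)-f(x))/t_k$ converges locally uniformly to a $(1+\eta)$-Lipschitz mapping $f_\infty\colon\mathcal T\to Y$. This limit equals $D_Qf(x)$ on $F_0$. Averaging small translates of $f_\infty$ against smooth densities supported in $\inter\mathcal T$, we approximate it uniformly by mappings which are smooth near $\mathcal T$ and have derivatives of norm at most $1+\eta$. Therefore $G(\xi,t)=f_\infty(\xi_1e_1+\xi_2e_2+tw)$ belongs to $\mathcal G(\eta,w)$. By \eqref{eq:stable}, $\|f(y_k)-f(x)\|/t_k\to\|f_\infty(w)\|\leq s_0$, as required.

\emph{Step 3: the dense open set.} Choose $k>1$ with $k^2\leq1+\eta$, $k^2s_0<1$ and $n/k^3>n-\eta$. Form $\M$ and $R(f)$ with respect to any norm lying between $\|\cdot\|/k$ and $k\|\cdot\|$. Let $\mathcal U$ consist of those $f\in\M$ for which
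\[
\int_Q\Lambda(D_Qf)\,\varphi>n-\eta
\]
for some smooth probability density $\varphi$ compactly supported in the relative interior of $Q$. Integration by parts shows that this integral is continuous in the uniform metric, so $\mathcal U$ is open. For $f\in\mathcal U$, Step~2 applies on a subset of $Q$ of positive measure. There the pointwise Lipschitz constant of $f$ in the new norm is at most $k^2s_0<1$.

Finally, the strict contractions $f$ with values in $\inter C$ are dense in $\M$. Given one, apply Lemma~\ref{lem:log} with $A=\{0\}$ and $G(x)=f(0)+k^{-3}Tx$, which is $1/k$-Lipschitz in the new norm. For small $\delta$ the resulting mapping belongs to $\M$ and equals $G$ near $0$, so it lies in $\mathcal U$. Hence $\mathcal U$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(a) Let $b_1,\dots,b_d$ be the standard basis of $\R^d$, let $|\cdot|$ denote Euclidean norms, and put $\xi_j=(\cos\frac{j\pi}d,\sin\frac{j\pi}d)$. Define $A\colon\R^d\to\R^2$ by $Ab_j=\xi_j$. As $d\geq4$, there is a linear $J\colon\R^2\to\ker A$ with $|J\xi|=2|\xi|$. Take as unit ball the convex hull of
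\[
\{\pm b_1,\dots,\pm b_d\}\cup\{J\xi\colon|\xi|=1\},
\]
and set $T=JA$ and $y_j^*=\frac14\langle J\xi_j,\cdot\rangle$. We have $|y_j^*(b_i)|\leq\frac12$ and $y_j^*(J\xi)=\langle\xi_j,\xi\rangle$. It follows that $T$, $b_j$ and $y_j^*$ have norm one and that $y_j^*(Tb_j)=1$. It also follows that \eqref{eq:quadratic} holds on the displayed set, and hence, by convexity, on the unit ball.

If $\|y\|=\|Ty\|=1$, then $|Ay|=1$, and strict convexity of the disc forces $y=\pm b_j$ for some $j$. A non-zero vector of $E=\{(\langle\xi_j,\xi\rangle)_j\colon\xi\in\R^2\}$ has at most one vanishing coordinate, so no $b_j$ lies in $E$. Choose a hyperplane $F\supseteq E$ containing none of the $b_j$. Then $\|T|_F\|<1$, and Lemma~\ref{lem:wedge} applies.

(b) It suffices to find, for each $p\in(1,\infty)\setminus\{2\}$, a six-dimensional subspace $Y$ of an $L_p$ space which satisfies the hypotheses of Lemma~\ref{lem:wedge} with $\dim F=3$. Indeed, $Y$ then embeds almost isometrically into the spaces $\ell_p^n$. For $p=1$ and $p=\infty$ we use the space $Y$ belonging to the exponent $3/2$: the space $L_{3/2}$ embeds isometrically into $L_1$ (see~\cite{BL}), and every finite-dimensional space embeds almost isometrically into the spaces $\ell_\infty^n$.

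Let $q$ be the conjugate exponent. On $\R/2\pi\mathbb Z$, let $\lambda$ be normalised Lebesgue measure and $\kappa$ the uniform probability on the multiples of $\pi/4$. Put $(\mu,\nu)=(\lambda,\kappa)$ if $p<2$ and $(\mu,\nu)=(\kappa,\lambda)$ if $p>2$. Let $c_\theta(\omega)=\cos(\omega-\theta)$, and let $z_\theta$ be $\operatorname{sgn}(c_\theta)|c_\theta|^{q-1}$, normalised in $L_p(\mu)$. Define $H\colon L_p(\mu)\to L_p(\nu)$ by $Hz(\theta)=\int zc_\theta\,d\mu$.

\emph{The norming vectors of $H$.} Every $Hz$ has the form $\rho c_\theta$ with $\rho=\int zc_\theta\,d\mu\geq0$. By H\"older's inequality,
\[
\|Hz\|\leq N(\theta)\|z\|,\qquad N(\theta)=\|c_\theta\|_{L_q(\mu)}\|c_\theta\|_{L_p(\nu)},
\]
with equality only if $z$ is a multiple of $z_\theta$. Let $\Theta$ be the set of points at which $N$ is maximal. For $\theta\in\Theta$ we have $\int z_\theta(\omega)\sin(\omega-\theta)\,d\mu=0$: this holds by symmetry if $\mu=\lambda$, and because $N'(\theta)=0$ if $\mu=\kappa$. So $Hz_\theta=\|c_\theta\|_{L_q(\mu)}c_\theta$. Thus $\|H\|=\max N$, and $H$ attains its norm exactly at the multiples of the $z_\theta$, $\theta\in\Theta$.

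With $m=\min\{p,q\}\in(1,2)$, the function $N^m$ is a constant multiple of $\sum_{j=1}^4|\cos(\theta-j\pi/4)|^m$. Between consecutive multiples of $\pi/4$ this sum is analytic. It is not constant there, since its second derivative is unbounded at the endpoints. Hence $\Theta$ is countable, and it is invariant under translation by $\pi/4$.

\emph{Linear independence.} Let $U$ denote translation of functions by $\pi/4$. We claim that the orbit of any $z_\theta$ under $U$ spans a space of dimension four. We have $U^4z_\theta=-z_\theta$, and the irreducible real factors of $t^4+1$ are $t^2\mp\sqrt2\,t+1$. So otherwise $z_\theta+z_{\theta+\pi/2}=\pm\sqrt2\,z_{\theta+\pi/4}$ on the support of $\mu$. Evaluate this at a point $\omega$ of the support with $-\pi/4<\omega-\theta\leq0$. With $\alpha=\cos(\omega-\theta)$, $\beta=-\sin(\omega-\theta)$ and $\gamma=q-1\neq1$, we get $\alpha>\beta\geq0$ and
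\[
\alpha^\gamma-\beta^\gamma=2^{(1-\gamma)/2}(\alpha-\beta)^\gamma.
\]
This is impossible, because $\alpha^\gamma-\beta^\gamma\geq(\alpha-\beta)^\gamma$ for $\gamma>1$, and the reverse inequality holds for $\gamma<1$.

\emph{The space $Y$.} Fix $\theta_0\in\Theta$ and put $b_j=z_{\theta_0+j\pi/4}$ for $1\leq j\leq4$. Inside $L_p(\mu\otimes\nu)$, let $Z$ be the span of the $b_j$ as functions of the first variable and $V$ the span of $\cos$ and $\sin$ as functions of the second. Let $Y=Z\oplus V$ and $T(z+v)=Hz/\|H\|\in V$. All these functions have mean zero, so $\|z\|\leq\|z+v\|$ and $\|T\|=\|Tb_j\|=1$. The norming functional $y_j^*$ of $Tb_j$ is integration against a function of the second variable, so it annihilates $Z$. As $Y$ is strictly convex, $y_1^*\neq\pm y_2^*$. Hence the $y_j^*$ span a space of dimension two.

For $p<2$, condition \eqref{eq:quadratic} holds because $L_p$ has modulus of convexity of power type two. For $p>2$, integrate the elementary inequality
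\[
|a+h|^p\geq|a|^p+p|a|^{p-2}ah+c|a|^{p-2}h^2\qquad(c=c(p)>0)
\]
with $a=Tb_j$ and $h=y-Tb_j$. For $\|y\|\leq1$ this gives $p(1-y_j^*(y))\geq c\int|Tb_j|^{p-2}h^2$. Here $\nu=\lambda$, so $Tb_j\neq0$ almost everywhere. The integral is therefore a positive definite quadratic form in $h\in Y$, and \eqref{eq:quadratic} follows.

Let $U$ act on both variables. It permutes the pairs $\pm(b_j,y_j^*)$, so the plane $E\subseteq Z$ is $U$-invariant. By the claim above, $E$ contains no $z_\theta$. Since $Z/E$ is two-dimensional and $\Theta$ is countable, some three-dimensional $F$ with $E\subseteq F\subseteq Z$ contains no $z_\theta$ with $\theta\in\Theta$. Then $\|T|_F\|<1$, and Lemma~\ref{lem:wedge} applies.
\end{proof}

\begin{remark}
Two questions are not decided here. For non-Euclidean norms in dimension three, we obtain $R(f)=C$ outside a meagre set, and we do not know whether this set is $\sigma$-porous. Moreover, the exceptional points in Theorem~\ref{thm:examples} are corners. It would be interesting to know for which infinite-dimensional spaces the typical mapping has pointwise Lipschitz constant one at all interior points of $C$, for instance when $C$ is the unit ball of $\ell_p$ with $1<p<\infty$ and $p\neq2$.
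\end{remark}

\end{document}
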